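\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\cg}{\mathbf c_g}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dt}{\partial_t}
\newcommand{\dta}{\partial_\tau}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sY}{\mathsf Y}
\newcommand{\thh}{\tilde h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
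\newtheorem{openproblem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[The NLS approximation beyond the focusing time]{Saturated NLS equations.
Justification from Maxwell's equations beyond the focusing time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cubic NLS equation describes the envelope of a laser pulse only until it
blows up. Its cubic/quintic and saturated variants have global solutions, but
their derivation from Maxwell's equations was known only before the focusing
time. We justify them beyond that time, in dimension two, when the saturation
parameter is $\eps^r$, where $\eps$ is the wavelength and $r>0$ is small enough.
This answers a question of Dumas, Lannes and Szeftel. The result holds on
arbitrary diffractive time intervals for every smooth, localized, linearly
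polarized pulse with at most the critical power. It also covers some slightly
supercritical pulses, which we follow through any prescribed number of
refocusing cycles.
\end{abstract}

\maketitle

\section{Introduction}

In a Kerr medium and in two space dimensions, the envelope of a laser pulse
obeys at leading order the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
i\dta v+\Delta v+|v|^2v=0,\qquad v(0)=v^0,\qquad x\in\R^2 .
\end{equation}
Let $Q\in H^1$ be the positive radial solution of $\Delta Q-Q+Q^3=0$. The number
$\|Q\|_{L^2}^2$ is the \emph{critical power}. Below it, $H^1$ solutions are
global \cite{We83}. At the critical power, the data
\begin{equation}\label{defS}
S(x)=\frac1{\lambda_0}Q\Big(\frac x{\lambda_0}\Big)e^{-i|x|^2/(4T_*)},
\qquad \lambda_0,T_*>0,
\end{equation}
lead to blow-up at $\tau=T_*$. Merle \cite{Me93} proved that, up to a phase, a
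translation and a Galilean boost, they are the only $H^1$ data of critical power
that blow up in finite positive time. Above the critical power, all data with
negative energy and finite variance blow up \cite{Gl}. The blow-up time is called
the \emph{focusing time} and is denoted by $T_{\rm foc}$.

Real pulses survive focusing, and the simplest models that account for this are
\begin{equation}\label{sat}
i\dta v+\Delta v+\big(1+g(\eps^r|v|^2)\big)|v|^2v=0,\qquad g(0)=0,\quad g'(0)<0 .
\end{equation}
Dumas, Lannes and Szeftel \cite{DLS} derived these and several other variants of
\eqref{NLS} from Maxwell's equations. Their main result
\cite[Theorem 3.2 and its corollaries]{DLS} is an $O(\eps)$ error estimate for
$0\le t\le T/\eps$, where $\tau=\eps t$, for some $T>0$. As they explain in
\cite[\S4.5]{DLS}, their method is confined to $T<T_{\rm foc}$, a range in which
all the variants agree with \eqref{NLS} at leading order. Their Open Problem~10
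asks for the justification of one of the models with $T\ge T_{\rm foc}$.

We solve this problem for \eqref{sat} and its vectorial version. Theorem
\ref{main} gives an error $O(\eps^{1-C_*r})$ when damping is absent or weak,
where $C_*$ is an absolute constant. It applies in three situations.
\begin{enumerate}
\item[(a)] \emph{Power at most critical.} The datum is any smooth, localized,
linearly polarized pulse with $\|v^0\|_{L^2}\le\|Q\|_{L^2}$, and $T$ is arbitrary.
\item[(b)] \emph{One focusing event.} The datum is $O(\eps^{r/2})$ close to $S$,
with power possibly above critical, and $T$ is arbitrary. The field grows to size
$\eps^{-r/4}$ and then returns to size $1$. The error remains $o(1)$ throughout.
\item[(c)] \emph{Repeated focusing.} The datum is $O(\eps^r)$ close to $Q$, and
$t\le T\eps^{-1-r/2}$. For data of sufficiently negative energy, this interval
contains as many multiples of $T_{\rm foc}/\eps$, and as many
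focusing/defocusing cycles, as one wishes. This establishes in one regime, and
for Maxwell's equations, the oscillations of \cite[Open Problem 1]{DLS}.
\end{enumerate}
The result is restricted to dimension two, to small $r$, and to carrier
frequencies above an explicit threshold. It does not cover fixed blow-up data of
supercritical power.

The usual error estimate contains the factor
$\exp(C\int\|v\|_{L^\infty}^2d\tau)$. In case (b) this is
$\exp(C\eps^{-r/4})$, which no finite number of correctors can compensate. We
replace it by a power of $\eps^{-r}$ in two independent steps. First, for a class
of hyperbolic systems in dimension $d\le3$, a polynomial bound for the linearized
\emph{envelope} equation implies one for the linearized \emph{full} system
(Theorem \ref{transfer}). The reason is that all the other waves, resonant or
not, leave the pulse before they can be amplified. Second, the linearized flow of
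the model is polynomially bounded across the focus (Proposition \ref{linprop}).

The justification of NLS approximations on the diffractive time scale goes back
to \cite{KSM,DJMR,JMR,La}, and \cite{DLS} builds on \cite{CL}. Longer times are
reached in \cite{LR,LZ}, but the envelopes considered there do not blow up. We
know of no earlier justification across a collapse. For the NLS equation alone,
Merle continued the solution issued from $S$ past its singularity, up to an
undetermined phase \cite{Me92a}, and studied the limit of saturated equations
\cite{Me92b}; see also \cite{MRS,FK}. The reduced dynamics of Theorem
\ref{dynamics} are predicted by formal modulation theory \cite{FP}, and
oscillations near a ground state of minimal mass were proved for NLS equations by
Cuccagna and Maeda \cite{CM}. Our tools also have known sources. The smoothing
estimate and its perturbative use follow \cite{Ka,KPV}. The polynomial growth of
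the flow linearized at $Q$ is due to Weinstein \cite{We85} and was exploited in
\cite{BW}. The modulation ansatz is that of \cite{RS,LMR}, and energies with a
small quadratic weight appear in \cite{Ma}.

Section \ref{secMax} presents the equations and states the main results.
Section \ref{secJust} contains the abstract justification theorem. Section
\ref{secNLS} analyzes the model through focusing, completes the proofs and lists
what remains open. The computations specific to Maxwell's equations are in the
appendix.

\subsection{Notations}
We write $D=-i\nabla$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and
$\langle\,\cdot\,\rangle_\theta$ for the mean over $\theta\in\T=\R/2\pi\mathbb Z$.
The $L^2$ norm is $\|\cdot\|$, and $(u,v)=\Re\int u\cdot\bar v$. The space
$\Sigma^l$ has the norm $\sum_{|\alpha|+|\beta|\le l}\|x^\alpha\partial^\beta u\|$.
Differentials and gradients of functions on $\C^n$ are taken in the real sense.
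Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ never depend on $\eps$.

\section{The Maxwell equations and the main results}\label{secMax}

\subsection{The Maxwell equations}
We use the dimensionless anharmonic oscillator model of \cite[\S2.1]{DLS},
\begin{equation}\label{Max}
\left\{\begin{aligned}
&\dt\mathtt B+\curl\mathtt E=0,\qquad
\dt\mathtt E-\curl\mathtt B+\tfrac{\sqrt\gamma}{\eps}\mathtt Q=0,\qquad
\dt\mathtt P-\tfrac{\omega_0}\eps\mathtt Q=0,\\
&\dt\mathtt Q+\eps^{1+p}\omega_d\mathtt Q
-\tfrac1\eps(\sqrt\gamma\,\mathtt E-\omega_0\mathtt P)
=\eps\tfrac{\gamma}{\omega_0^3}\big(1+f(\eps^r|\mathtt P|^2)\big)|\mathtt P|^2\mathtt P .
\end{aligned}\right.
\end{equation}
The four fields are $\R^3$-valued and depend on $(t,x)\in\R\times\R^2$. The
constants satisfy $\gamma,\omega_0,p,r>0$ and $\omega_d\ge0$. The function $f$ is
smooth, with $f(0)=0$ and $f'(0)<0$. This includes the cubic/quintic and
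saturated nonlinearities of \cite{DLS}. We set $\bar p=\min(1,p)$; without
damping, one may take $p=1$.

The carrier wave $(\omega,\bk)$ lies on the branch with anomalous group velocity
dispersion. With $k=|\bk|$, this means
\[
\omega=\omega_+(k),\qquad
\omega_\pm(k)=\tfrac12\Big(\sqrt{(k+\omega_0)^2+\gamma}\pm\sqrt{(k-\omega_0)^2+\gamma}\Big).
\]
We require that
\begin{equation}\label{fast}
\omega_+'(k)>\omega_0/\sqrt{\omega_0^2+\gamma},
\end{equation}
which holds in particular for all $k\ge2\omega_0$.

\subsection{Abstract formulation}
With $\bU=(\mathtt B,\mathtt E,\mathtt Q,\mathtt P)$, the system \eqref{Max} is
of the form
\begin{equation}\label{sys}
\dt\bU+A(\partial)\bU+\frac1\eps E\bU+\eps^{1+p}A_0\bU=\eps F(\eps,\bU),
\qquad A(\partial)=\sum_{j=1}^dA_j\partial_j,
\end{equation}
where $\bU$ is $\R^n$-valued and $x\in\R^d$, $d\le3$.

\begin{assumption}\label{A1}
The matrices are real and constant, $A_1,\dots,A_d$ are symmetric and $E$ is
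skew-symmetric. The map $F(\eps,\cdot)$ is smooth and odd, $dF(\eps,0)=0$, and
$|d^lF(\eps,U)|\le C_l(1+|U|)^5$ for all $l$, uniformly in $\eps\in(0,1]$.
\end{assumption}

Let $M(\xi)=A(\xi)-iE$. This matrix is Hermitian and
$\overline{M(-\xi)}=-M(\xi)$.

\begin{assumption}\label{A2}
For $\xi\ne0$ one has $M(\xi)=\sum_{j=1}^m\omega_j(\xi)\pi_j(\xi)$, with smooth,
distinct eigenvalues $\omega_j$, eigenprojectors $\pi_j$, and
$\omega_2(\xi)=-\omega_1(-\xi)$. Let $\bk\ne0$, $\omega=\omega_1(\bk)$ and
$\cg=\nabla\omega_1(\bk)$. There is $c_0>0$ such that:
\begin{enumerate}
\item[(i)] for all $\xi\neq0$,
$|\nabla\omega_1(\xi)-\cg|\ge c_0\min(1,|\xi-\bk|)$, and
$|\nabla\omega_j(\xi)-\cg|\ge c_0$ for $j\ge3$;
\item[(ii)] $|\ell\omega-\omega_j(\ell\bk)|\ge c_0$ for all $j$ and all odd $\ell\ge3$.
\end{enumerate}
\end{assumption}

Condition (i), which is not assumed in \cite{DLS}, says that no other wave
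travels with the pulse.

\begin{example}
The system \eqref{Max} satisfies Assumption \ref{A2} when \eqref{fast} holds; see
Appendix \ref{app}. It satisfies Assumption \ref{A1} after the modification of
$f$ away from the origin made in \S\ref{secprel}.
\end{example}

\subsection{The Cauchy problem}
Let $\pi=\pi_1(\bk)$, let $H_\bk$ be the Hessian of $\omega_1$ at $\bk$, and let
$F^{env}(\eps,u)=\langle e^{-i\theta}F(\eps,ue^{i\theta}+\cc)\rangle_\theta$. In
the variables $\tau=\eps t$ and $X=x-\cg t$, the NLS model of
\cite[\S3.4]{DLS} without damping reads
\begin{equation}\label{env}
\dta u-\tfrac i2\nabla\cdot H_\bk\nabla u=\pi F^{env}(\eps,u),\qquad u=\pi u .
\end{equation}
We compare
\begin{equation}\label{Uapp}
\bU_{NLS}(t,x)=u(\eps t,x-\cg t)\,e^{i(\bk\cdot x-\omega t)/\eps}+\cc
\end{equation}
with the solution of \eqref{sys} whose initial value is
\begin{equation}\label{CI}
\bU(0,x)=\big(u(0,x)+\eps\varrho(x)\big)e^{i\bk\cdot x/\eps}+\cc,
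\qquad\varrho\in H^3(\R^d;\C^n).
\end{equation}

For Maxwell's equations $H_\bk$ is positive definite. Appendix \ref{app} provides
a constant $a>0$ and an isomorphism $\iota:\C^2\to\operatorname{Ran}\pi$ such that
\begin{equation}\label{uv}
u(\tau,X)=a\,\iota\,v\big(\tau,(H_\bk/2)^{-1/2}X\big)
\end{equation}
solves \eqref{env} if and only if $v$ solves
\begin{equation}\label{model}
i\dta v+\Delta v+G_\delta(v)=0,\qquad v(0)=v^0,\qquad\delta=\eps^r .
\end{equation}
Here, for $z\in\C^2$ and $Z=ze^{i\theta}+\cc$,
\[
G_\delta(z)=\tfrac13\big\langle e^{-i\theta}\big(1+f(a^2\delta|Z|^2)\big)|Z|^2Z\big\rangle_\theta,
\qquad G_0(z)=\tfrac13\big((z\cdot z)\bar z+2|z|^2z\big).
\]
If $v$ is a complex multiple of a fixed unit vector $\be\in\R^2$ (linear
polarization), then \eqref{model} reduces to \eqref{sat} with
$g(\sigma)=\frac83\langle f(4a^2\sigma\cos^2\theta)\cos^4\theta\rangle_\theta$.
When $f$ is linear, this is the cubic/quintic equation.

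\begin{theorem}\label{main}
There is an absolute constant $C_*$ with the following property. Assume
\eqref{fast} and $0<r<\bar p/C_*$. Fix $T>0$, $\varrho\in H^3$,
$q^0\in\Sigma^6(\R^2;\C^2)$ and a unit vector $\be\in\R^2$. Define $v^0$ and
$T_\eps$ in one of the following ways:
\begin{enumerate}
\item[(a)] $v^0=\varphi\,\be$, where $\varphi\in\Sigma^6(\R^2;\C)$ and
$\|\varphi\|\le\|Q\|$, and $T_\eps=T$;
\item[(b)] $v^0=S\be+\eps^{r/2}q^0$, with $S$ as in \eqref{defS}, and $T_\eps=T$;
\item[(c)] $v^0=Q\be+\eps^rq^0$ and $T_\eps=T\eps^{-r/2}$.
\end{enumerate}
Then there are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$:
\begin{enumerate}
\item[(i)] The equation \eqref{model} has a unique solution $v\in C([0,T_\eps];\Sigma^6)$.
\item[(ii)] Maxwell's equations \eqref{Max} with the datum \eqref{CI} have a
unique solution $\bU\in C([0,T_\eps/\eps];H^2)$, and
\[
\|\bU-\bU_{NLS}\|_{L^\infty([0,T_\eps/\eps]\times\R^2)}\le C\eps^{\bar p-C_*r}.
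\]
\end{enumerate}
\end{theorem}

The choice $v^0=S\be$, $T>T_*=T_{\rm foc}$ answers
\cite[Open Problem 10]{DLS}. The next result describes the envelope, and
therefore the electromagnetic field. Let
\[
\mathsf w(\tau)=\frac{Q(0)}{\|v(\tau)\|_{L^\infty}},\qquad
\kappa=\frac59a^2|f'(0)|\int Q^6 .
\]
The function $\mathsf w$ measures the width of the pulse.

\begin{theorem}\label{dynamics}
Under the assumptions of Theorem \ref{main}, the following holds uniformly on
$[0,T_\eps]$ as $\eps\to0$.
\begin{enumerate}
\item[(i)] In case {\rm(b)}, $\mathsf w\gtrsim\eps^{r/4}$ and
$\mathsf w(\tau)=\lambda_0|1-\tau/T_*|+O(\eps^{r/4})$. If $q^0=0$ and $T>T_*$, then
\[
\min\mathsf w^4=(1+o(1))\frac{8\kappa T_*^2}{\lambda_0^2\|xQ\|^2}\,\eps^r .
\]
\item[(ii)] In case {\rm(c)}, assume that $\mathfrak a:=(q^0,Q\be)>2\kappa$. Then
the cubic equation ($\delta=0$) with the datum $v^0$ blows up at a time
$T_{\rm foc}\le\|xQ\|\mathfrak a^{-1/2}\eps^{-r/2}$, whereas
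$\mathsf w(\tau)^2=\rho(\eps^{r/2}\tau)+O(\eps^{r/2})$, where
\begin{equation}\label{ODE}
\|xQ\|^2\rho''=16\big(\kappa-\mathfrak a+\kappa\rho^{-2}\big),\qquad
\rho(0)=1,\quad\rho'(0)=0 .
\end{equation}
The function $\rho$ is periodic and oscillates between $1$ and
$\kappa/(\mathfrak a-\kappa)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The peak amplitude in (i) depends on $f'(0)$ at leading order. On the interval
covered by Theorem \ref{main}, Maxwell's equations therefore do distinguish
between models with different saturation coefficients.
\end{remark}

\section{Justification of the NLS approximation for stable envelopes}\label{secJust}

Given a solution $u$ of \eqref{env}, let $\mathcal S(\tau,\tau')$ be the
real-linear propagator on $L^2(\R^d;\operatorname{Ran}\pi)$ of
\begin{equation}\label{linenv}
\dta h-\tfrac i2\nabla\cdot H_\bk\nabla h=\pi\cV h,\qquad\cV=dF^{env}(\eps,u).
\end{equation}

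\begin{theorem}\label{transfer}
There is an absolute constant $C_1$ with the following property. Let Assumptions
\ref{A1} and \ref{A2} hold, and let $\eps\le\eps_0$, where $\eps_0>0$ depends only
on the system and on $\bk$. Let $u\in C([0,T];\Sigma^6)$ solve \eqref{env}.
Suppose that, for some $K\ge2$ with $K^{C_1}\le\eps^{-\bar p}$,
\begin{equation}\label{hypK}
T+\|\varrho\|_{H^3}+\sup_{0\le\tau\le T}\|u(\tau)\|_{\Sigma^6}
+\sup_{0\le\tau'\le\tau\le T}\|\mathcal S(\tau,\tau')\|_{L^2\to L^2}\le K .
\end{equation}
Then \eqref{sys}, \eqref{CI} has a unique solution $\bU\in C([0,T/\eps];H^2)$, and
\[
\|\bU-\bU_{NLS}\|_{L^\infty([0,T/\eps]\times\R^d)}\lesssim K^{C_1}\eps^{\bar p}.
\]
\end{theorem}

In this section $K^C$ is a power of $K$ with an absolute exponent, which may
change from line to line. Implicit constants depend only on the system and on
$\bk$. By taking $C_1$ large and $\eps_0$ small, we may assume that each of the
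finitely many quantities $K^C\eps^{\bar p/7}$ met below is as small as needed.

\subsection{The profile equation}
We look for $\bU(t,x)=U(\eps t,x-\cg t,(\bk\cdot x-\omega t)/\eps)$, with
$U(\tau,X,\theta)$ periodic in $\theta$. It suffices that
\begin{equation}\label{profile}
\dta U+\cD U+\eps^pA_0U=F(\eps,U),\qquad
U(0)=(u(0)+\eps\varrho)e^{i\theta}+\cc,
\end{equation}
where
\[
\cD=\eps^{-2}\cL+\eps^{-1}\big(A(\partial)-\cg\cdot\nabla\big),\qquad
\cL=(A(\bk)-\omega)\partial_\theta+E .
\]
The group generated by $\cD$ is unitary on $H^3(\R^d\times\T)$, which is an
algebra contained in $L^\infty$. Hence \eqref{profile} has a local solution in
this space, which persists as long as its norm is bounded. Expanding in Fourier
series in $\theta$ shows that the corresponding $\bU$ is continuous with values in
$H^2(\R^d)$. Uniqueness holds in that class because $H^2$ is an algebra.

Set $U_0=ue^{i\theta}+\cc$ and $\cB=dF(\eps,U_0)$. By \eqref{hypK}, Assumption
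\ref{A1} and the Sobolev embedding,
\begin{equation}\label{boundB}
\|\cB(\tau)\|_{W^{3,\infty}(\R^d\times\T)}+\|\langle X\rangle\cB(\tau)\|_{L^\infty}\lesssim K^C .
\end{equation}
We also set
$\phi(\xi)=\eps^{-2}(\omega_1(\bk+\eps\xi)-\omega-\eps\cg\cdot\xi)$. Then
\begin{equation}\label{Taylor}
|\phi(\xi)-\tfrac12\xi\cdot H_\bk\xi|\lesssim\eps|\xi|^3,\qquad
|\pi_1(\bk+\eps\xi)-\pi|\lesssim\eps|\xi| .
\end{equation}
For $\eps|\xi|\le|\bk|/2$ this is Taylor's formula. For larger $\xi$ it follows
from $|\omega_1(\xi)|\lesssim1+|\xi|$ and $|\pi_1|\le1$.

\subsection{A local smoothing estimate}
On $L^2(\R^d;\C^n)$, define $J=i\eps^{-2}(M(\eps D)-\eps\cg\cdot D)$ and the
orthogonal projectors
\[
\Pi_N^+=\mathbf 1_{|D-\bk/\eps|\le N}\,\pi_1(\eps D),\qquad
\Pi_N^-=\mathbf 1_{|D+\bk/\eps|\le N}\,\pi_2(\eps D),\qquad
\Pi_N=\Pi_N^++\Pi_N^- .
\]
They commute with $J$, and $\Pi_N^-Y=\overline{\Pi_N^+Y}$ when $Y$ is real.

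\begin{lemma}\label{smoothing}
For $1\le N\le1/\eps$ and $Y\in L^2$,
\[
\|\langle X\rangle^{-1}e^{-\tau J}(1-\Pi_N)Y\|_{L^2(\R\times\R^d)}\lesssim N^{-1/2}\|Y\| .
\]
\end{lemma}

\begin{proof}
On the range of $\pi_j(\eps D)$ one has $J=i\phi_j(D)$, where
$\phi_j(\xi)=\eps^{-2}(\omega_j(\eps\xi)-\eps\cg\cdot\xi)$. By Assumption
\ref{A2}(i), $|\nabla\phi_j|\ge c_0N$ on the Fourier support of
$\pi_j(\eps D)(1-\Pi_N)Y$. Splitting into finitely many pieces, we are reduced to
estimating $e^{-i\tau\phi_j(D)}\psi$ when $|\partial_l\phi_j|\gtrsim N$ on the
support of $\hat\psi$, for one fixed $l$. By density we may assume that
$\hat\psi$ is bounded with compact support.

Fix the other frequency variables $\xi'$. If $\phi_j(\xi)=\sigma$, then
$\det(M(\eps\xi)-\eps\cg\cdot\xi-\eps^2\sigma)=0$. This is a polynomial equation
of degree at most $n$ in $\xi_l$. It is nontrivial except for finitely many
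$\sigma$, as one sees by taking $\xi_l=0$. Thus $\xi_l\mapsto\phi_j$ takes almost
every value at most $n$ times. The area formula gives
\[
\int e^{iX_l\xi_l-i\tau\phi_j}\hat\psi\,d\xi_l
=\int e^{-i\tau\sigma}\sum_{\phi_j(\xi)=\sigma}
\frac{e^{iX_l\xi_l}\hat\psi}{|\partial_l\phi_j|}\,d\sigma .
\]
By Plancherel's theorem, the Cauchy--Schwarz inequality and the area formula
again, the squared $L^2_\tau$ norm of this function is at most
$2\pi n\int|\hat\psi|^2|\partial_l\phi_j|^{-1}d\xi_l$. Integrating in $\xi'$, we get
\[
\sup_{X_l}\iint|e^{-i\tau\phi_j(D)}\psi|^2\,dX'd\tau\lesssim N^{-1}\|\psi\|^2 .
\]
It remains to integrate against $\langle X_l\rangle^{-2}$.
\end{proof}

\subsection{The linearized profile equation}

\begin{proposition}\label{linfull}
Under the assumptions of Theorem \ref{transfer}, real solutions of
$\dta W+\cD W=\cB W+\mathcal G$ on $[0,T']\subset[0,T]$ satisfy
\[
\sup_{[0,T']}\|W\|_{H^3}\lesssim K^C\Big(\|W(0)\|_{H^3}+\int_0^{T'}\|\mathcal G\|_{H^3}\,d\tau\Big).
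\]
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction.} It is enough to show that the propagator of
$\dta W+\cD W=\cB W$ from $\tau'$ to $\tau\ge\tau'$ has norm $\lesssim K^C$ on
$L^2(\R^d\times\T)$. Indeed, $\nabla_X$ and $\partial_\theta$ commute with $\cD$,
so the $H^3$ estimate follows from Duhamel's formula, \eqref{boundB} and induction
on the number of derivatives.

For $\theta_0\in\T$, let
\[
\Theta=\theta_0+\frac{\bk\cdot X}\eps-\frac{(\omega-\cg\cdot\bk)\tau}{\eps^2},
\qquad Y(\tau,X)=W(\tau,X,\Theta).
\]
Then $\dta Y+JY=\cB Y$, with $\cB$ evaluated at $\theta=\Theta$, and
$\|W\|^2=\int\|Y\|^2d\theta_0$. We therefore fix $\theta_0$ and set
$\sY=\sup_{[\tau',T]}\|Y\|$, which is finite. We must prove that
$\sY\lesssim K^C\|Y(\tau')\|$.

Take $N=\eps^{-2/7}$, so that $N^{-1/2}=\eps N^3=\eps^{1/7}$. We call a function
\emph{negligible} if its norm in $L^1([\tau',T];L^2)$ is
$\lesssim K^C\eps^{1/7}\sY$. Write $\mathbf 1_N=\mathbf 1_{|D|\le N}$ and
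\[
h=e^{-i\Theta}\Pi_N^+Y,\qquad h'=\mathbf 1_{N/2}h,\qquad\text{so that}\quad
\Pi_{N/2}Y=h'e^{i\Theta}+\cc
\]

\emph{Step 2. The waves that leave the pulse.} Duhamel's formula, Minkowski's
inequality and Lemma \ref{smoothing} give
\[
\|\langle X\rangle^{-1}(1-\Pi_{N/2})Y\|_{L^2_\tau L^2}
\lesssim N^{-1/2}\big(\|Y(\tau')\|+\|\cB Y\|_{L^1_\tau L^2}\big)
\lesssim K^C\eps^{1/7}\sY .
\]
The same argument applies to $(h-h')e^{i\Theta}=(1-\Pi_{N/2})\Pi_N^+Y$. The
coefficients of $\cV$ are Fourier coefficients of $\cB$ in $\theta$. In view of
\eqref{boundB}, it follows that
\begin{equation}\label{negl}
\cB(1-\Pi_{N/2})Y\quad\text{and}\quad\cV(h-h')\quad\text{are negligible.}
\end{equation}

\emph{Step 3. The waves that travel with the pulse.} The function $h$ solves
\begin{equation}\label{eqh}
\dta h+i\phi(D)h=\pi_1(\bk+\eps D)\mathbf 1_N\big(e^{-i\Theta}\cB Y\big).
\end{equation}
Expand
$e^{-i\theta}\cB(\tau,X,\theta)(h'e^{i\theta}+\cc)=\sum_\ell g_\ell e^{i\ell\theta}$.
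Then $g_0=\cV h'$ by the definition of $F^{env}$, and
$(\sum\|g_\ell\|_{H^1}^2)^{1/2}\lesssim K^CN\sY$. For $\ell\ne0$, the function
$\mathbf 1_N(g_\ell e^{i\ell\Theta})$ involves only frequencies of $g_\ell$ larger
than $|\ell||\bk|/(2\eps)$. Hence
\[
\sum_{\ell\ne0}\|\mathbf 1_N(g_\ell e^{i\ell\Theta})\|
\lesssim\sum_{\ell\ne0}\frac\eps{|\ell|}\|g_\ell\|_{H^1}\lesssim K^C\eps N\sY .
\]
Next, let $\chi$ be a smooth, real, even function, equal to $1$ for $|\xi|\le1/2$
and to $0$ for $|\xi|\ge1$. Then
$(1-\mathbf 1_N)\cV h'=(1-\mathbf 1_N)[\cV,\chi(D/N)]h'$, and the commutator has
norm $\lesssim N^{-1}\|\nabla_X\cB\|_{L^\infty}$ on $L^2$. Together with
\eqref{negl}, these two estimates show that
$\mathbf 1_N(e^{-i\Theta}\cB Y)-\cV h$ is negligible.

By \eqref{Taylor}, $\|h-\pi h\|\lesssim\eps N\sY$. Applying $\pi$ to \eqref{eqh}
and using \eqref{Taylor} again, we find that $\pi h$ solves \eqref{linenv} with a
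negligible source term. Assumption \eqref{hypK} then yields
\[
\sup_{[\tau',T]}\|h\|\lesssim K\|Y(\tau')\|+K^C\eps^{1/7}\sY .
\]

\emph{Step 4. Conclusion.} Since $e^{-\tau J}$ is unitary, \eqref{negl} and
Step 3 give
\[
\sY\le\|Y(\tau')\|+\|\cB Y\|_{L^1_\tau L^2}
\lesssim K^C\|Y(\tau')\|+K^C\eps^{1/7}\sY .
\]
The last term is absorbed by the left-hand side.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}
Since $F$ is odd, $F(\eps,U_0)$ contains only odd harmonics. On the $\ell$-th
harmonic, $\cL$ acts as $i(M(\ell\bk)-\ell\omega)$. This matrix has a uniformly
bounded inverse for odd $|\ell|\ge3$, by Assumption \ref{A2}(ii), and it is
invertible on $\ker\pi$ for $\ell=1$. We can therefore define
\[
U_1=\pi_1(\bk+\eps D)u\,e^{i\theta}+\cc,\qquad
U_2=\cL^{-1}\big[F(\eps,U_0)-(\pi F^{env}(\eps,u)e^{i\theta}+\cc)\big],
\]
and $\|U_2\|_{H^4}+\|\dta U_2\|_{H^3}\lesssim K^C$. By \eqref{env} and
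\eqref{Taylor}, with remainders measured in $H^3$,
\begin{align*}
(\dta+\cD)U_1&=\pi_1(\bk+\eps D)(\dta+i\phi(D))u\,e^{i\theta}+\cc\\
&=\pi F^{env}(\eps,u)e^{i\theta}+\cc+O(K^C\eps),
\end{align*}
and $(\dta+\cD)\eps^2U_2=\cL U_2+O(K^C\eps)$. Thus $U_{app}=U_1+\eps^2U_2$ satisfies
\[
(\dta+\cD)U_{app}=F(\eps,U_0)+O(K^C\eps),\qquad U_{app}=U_0+O(K^C\eps).
\]
The difference $W=U-U_{app}$ has $\|W(0)\|_{H^3}\lesssim K^C\eps$ and solves
\[
(\dta+\cD-\cB)W=\big[F(\eps,U)-F(\eps,U_0)-\cB(U-U_0)\big]-\eps^pA_0U+O(K^C\eps).
\]
As long as $\|W\|_{H^3}\le1$, the right-hand side has $H^3$ norm
$\lesssim K^C(\eps^{\bar p}+\|W\|_{H^3}^2)$. Proposition \ref{linfull} gives
\[
\sup_{[0,T']}\|W\|_{H^3}\lesssim K^C\Big(\eps^{\bar p}+\sup_{[0,T']}\|W\|_{H^3}^2\Big).
\]
By continuity in $T'$, the profile $U$ exists on $[0,T]$ and
$\|W\|_{H^3}\lesssim K^C\eps^{\bar p}$ there. The same bound holds for $U-U_0$,
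and the theorem follows from $H^3(\R^d\times\T)\subset L^\infty$. \qed

\section{Analysis of the equation \eqref{model}, and open problems}\label{secNLS}

We now verify \eqref{hypK} with $K$ a power of $\eps^{-r}$. Implicit constants may
depend on the quantities fixed in Theorem \ref{main}, but the exponents denoted by
$C$ remain absolute.

\subsection{Structure of the equation}\label{secprel}
Choose $\sigma_0>0$ such that $2f'(0)\le f'\le f'(0)/2$ on $[0,2\sigma_0]$. We
modify $f$ on $[\sigma_0,\infty)$ so that these inequalities hold everywhere and
$f'$ is constant on $[2\sigma_0,\infty)$. Assumption \ref{A1} is then satisfied.
We check in \S\ref{secproof} that our solutions never reach the modified region.

One has $G_\delta=\nabla\Phi_\delta$ with
$\Phi_\delta(z)=\Phi_0(z)-\delta^{-2}\Psi(\delta^{1/2}z)$, where
\[
\Phi_0(z)=\frac1{24}\langle|Z|^4\rangle_\theta,\qquad
\Psi(z)=-\frac1{12}\Big\langle\int_0^{|Z|^2}f(a^2\sigma)\sigma\,d\sigma\Big\rangle_\theta .
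\]
Let $\Psi^\sharp(z)=\frac12d\Psi(z)z-2\Psi(z)$. Then
\begin{equation}\label{Psi}
\Psi(z)\approx|z|^6,\qquad|d^l\Psi(z)|\lesssim|z|^{(6-l)_+},\qquad\Psi^\sharp\ge0,
\end{equation}
the last inequality because $f$ is decreasing. Up to $O(|z|^8)$, both $\Psi$ and
$\Psi^\sharp$ equal the same homogeneous polynomial $\Psi_6$ of degree six, and
$\int\Psi_6(Q\be)=\kappa$. The potential $\Phi_\delta$ is invariant under phase
changes and under $O(2)$. We may thus take $\be=(1,0)$, and we write $Q$ and $S$
for $Q\be$ and $S\be$. Let $R$ be the rotation of $\C^2$ by the angle $\pi/2$.

The flow conserves the mass, the momentum and the energy
\[
\cE_\delta(v)=\cE_0(v)+\cP_\delta(v),\quad
\cE_0(v)=\tfrac12\|\nabla v\|^2-\int\Phi_0(v),\quad
\cP_\delta(v)=\delta^{-2}\int\Psi(\delta^{1/2}v).
\]
Since $\Phi_\delta(z)\lesssim\delta^{-1}|z|^2$, the standard $H^1$ theory
\cite{Ca} gives a global solution $v\in C(\R;\Sigma^6)$. With
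$\mathsf e=\cE_\delta(v^0)$ and $V=\|xv\|^2$, the virial identity reads
\begin{equation}\label{virial}
V''=16\,\mathsf e+16\,\delta^{-2}\int\Psi^\sharp(\delta^{1/2}v)\ge16\,\mathsf e .
\end{equation}

Let $L=-\Delta+1-dG_0(Q)$. For $h=(h_1+ih_2,h_3+ih_4)$ with real $h_j$,
\[
Lh=(L_+h_1+iL_-h_2,\ L_-h_3+iL_\perp h_4),
\]
where $L_+$, $L_-$ and $L_\perp$ are $-\Delta+1-cQ^2$ with $c=3$, $1$ and $1/3$
respectively. With $\Lambda=1+y\cdot\nabla$, one has
\begin{equation}\label{alg}
\begin{gathered}
L(iQ)=L(RQ)=L(\partial_jQ)=0,\qquad L(\Lambda Q)=-2Q,\\
L(iy_jQ)=-2i\partial_jQ,\qquad L(i|y|^2Q)=-4i\Lambda Q .
\end{gathered}
\end{equation}
It is classical \cite{We85,Kw} that $L_-$ is coercive in $H^1$ on $\{Q\}^\perp$,
and that $L_+$ is coercive in $H^1$ on $\{Q,y_1Q,y_2Q,|y|^2Q\}^\perp$. Moreover
$L_\perp=\frac13L_-+\frac23(1-\Delta)\ge\frac23(1-\Delta)$. Hence there is $c>0$
such that, whenever $(h,iQ)=(h,RQ)=0$,
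\begin{equation}\label{coer}
(Lh,h)\ge c\|h\|_{H^1}^2-\frac1c\Big((h,Q)^2+(h,|y|^2Q)^2+\sum_j(h,y_jQ)^2\Big).
\end{equation}

\subsection{Decomposition of the solution}
We treat cases (b) and (c) together by setting
\[
(\eta,\lambda_*)=(\delta^{1/4},\delta^{1/4})\ \text{ in case (b)},\qquad
(\eta,\lambda_*)=(\delta^{1/2},1)\ \text{ in case (c)}.
\]
In both cases, with $\mu=\|v^0\|^2-\|Q\|^2$,
\[
\delta=\eta^2\lambda_*^2,\qquad T_\eps=T\lambda_*/\eta,\qquad
|\mu|\lesssim\eta^2,\qquad|\mathsf e|\lesssim\eta^2/\lambda_*^2 .
\]
In case (b) one also has
$\mathsf e=\lambda_0^2\|yQ\|^2/(8T_*^2)+O(\eta^2)\gtrsim1$.

After a translation and a Galilean boost of size $O(\eta^2)$, the momentum
vanishes and $\int x|v|^2=0$ for all $\tau$. The new datum is still $O(\eta^2)$
close in $\Sigma^6$ to $S$, respectively to $Q$. This operation preserves the
mass, the $L^\infty$ norm and the $L^2$ norm of the linearized propagator. On
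$[0,T_\eps]$, it changes the $\Sigma^6$ norm by a bounded factor.

Given parameters $\lambda>0$, $b$, $\vartheta_1$, $\vartheta_2$, define the unitary
operator
\[
(\cT w)(x)=\lambda^{-1}e^{-ib|y|^2/4}e^{i\vartheta_1+\vartheta_2R}w(y),\qquad y=x/\lambda .
\]
If the parameters depend on time, $v=\cT w$ and $ds/d\tau=\lambda^{-2}$, then
\eqref{model} becomes
\begin{equation}\label{eqw}
w_s=i\big(\Delta w-w+G_\nu(w)\big)+\cM w,\qquad
\cM=\alpha\Lambda+\tfrac i4\beta|y|^2-i\zeta_1-\zeta_2R,
\end{equation}
where
\[
\nu=\frac\delta{\lambda^2},\quad\alpha=\frac{\lambda_s}\lambda+b,\quad
\beta=b_s+b^2-2b\alpha,\quad\zeta_1=\partial_s\vartheta_1-1,\quad
\zeta_2=\partial_s\vartheta_2 .
\]
We use the notation
\[
\|h\|_\eta^2=\|h\|_{H^1}^2+\eta^2\|yh\|^2,\qquad
I(h)=\Im\int\bar h\cdot(y\cdot\nabla)h,
\]
so that $|I(h)|\le\eta^{-1}\|h\|_\eta^2$.

\begin{proposition}\label{decomp}
In cases {\rm(b)} and {\rm(c)}, for small $\eps$, there are $C^1$ parameters on
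$[0,T_\eps]$ such that $v=\cT w$, $w=Q+q$, and
\begin{gather}
\|q\|_\eta+\nu+|\beta|+|\zeta_1|+|\zeta_2|\lesssim\eta^2,\qquad|\alpha|\lesssim\eta^4,\label{est1}\\
\lambda_*\lesssim\lambda\lesssim1,\qquad|b|\lesssim\eta\lambda/\lambda_*,\qquad
\int_0^{T_\eps}\lambda^{-2}d\tau\lesssim\eta^{-1}.\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of the parameters.} We impose
\begin{equation}\label{orth}
(q,|y|^2Q)=(q,i\Lambda Q)=(q,iQ)=(q,RQ)=0 .
\end{equation}
The matrix of scalar products between these four test functions and the
generators $\Lambda Q$, $i|y|^2Q$, $iQ$, $RQ$ is triangular. Its diagonal entries
are $-\|yQ\|^2$, $-\|yQ\|^2$, $\|Q\|^2$, $\|Q\|^2$. By the implicit function
theorem, \eqref{orth} defines $C^1$ parameters as long as $\|q\|$ is small. At
$\tau=0$ one has $\|q\|_{\Sigma^1}\lesssim\eta^2$, and $(\lambda,b)$ is within
$O(\eta^2)$ of $(\lambda_0,\lambda_0^2/T_*)$ in case (b) and of $(1,0)$ in case (c).

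We work on an interval $[0,\tau_1]\subset[0,T_\eps]$ on which
$\|q\|_\eta\le\eta^{3/2}$. We prove \eqref{est1}--\eqref{est2} there with constants
independent of $\tau_1$. The proposition then follows by continuity.

\emph{Step 2. Conservation laws.} The mass and the center of mass give
$2(q,Q)=\mu-\|q\|^2$ and $2(q,y_jQ)=-\int y_j|q|^2$. Hence
\begin{equation}\label{small}
|(q,Q)|+|(q,y_jQ)|\lesssim\eta^2 .
\end{equation}
By \eqref{orth}, $\|yw\|^2=\|yQ\|^2+\|yq\|^2$ and $I(w)=I(q)=O(\eta^2)$. Since $Q$
is a critical point of $\cE_0+\frac12\|\cdot\|^2$ and $\cE_0(Q)=0$,
\begin{equation}\label{expand}
\cE_0(w)+\tfrac12\mu=\tfrac12(Lq,q)+O(\|q\|_{H^1}^3).
\end{equation}
In particular $\cE_0(w)=O(\eta^2)$. Conservation of energy reads
\begin{equation}\label{energy}
\lambda^2\mathsf e=\cE_0(w)+\cP_\nu(w)-\tfrac12bI(w)+\tfrac18b^2\|yw\|^2 .
\end{equation}
By \eqref{Psi}, $\cP_\nu(w)\approx\nu$, so that
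$\nu+b^2\lesssim\eta^2(1+\lambda^2/\lambda_*^2)$. As
$\nu=\eta^2\lambda_*^2/\lambda^2$, we obtain
\[
\lambda\gtrsim\lambda_*,\qquad\nu\lesssim\eta^2,\qquad|b|\lesssim\eta\lambda/\lambda_* .
\]

\emph{Step 3. Modulation equations.} By \eqref{eqw} and \eqref{Psi},
\[
q_s=-iLq+i(G_\nu-G_0)(Q)+\cM(Q+q)+O_{L^2}\big(\|q\|_{H^1}^2+\nu\|q\|_{H^1}\big),
\]
and $(G_\nu-G_0)(Q)=O(\nu)$ is a real multiple of $\be$. Differentiating
\eqref{orth} and inverting the matrix of Step 1, we first get
$|\alpha|+|\beta|+|\zeta_1|+|\zeta_2|\lesssim\|q\|_{H^1}+\eta^2$. Next,
\eqref{alg} gives
\[
(-iLq,|y|^2Q)=-4(q,i\Lambda Q)=0,\qquad(-iLq,i\Lambda Q)=2(q,Q).
\]
The first two conditions in \eqref{orth}, together with \eqref{small}, therefore
yield the better bounds
\begin{equation}\label{ab}
|\alpha|\lesssim\|q\|_{H^1}^2+\eta^4\lesssim\eta^3,\qquad|\beta|\lesssim\eta^2 .
\end{equation}
Consequently $|\lambda_\tau|=|\alpha-b|/\lambda\lesssim\eta/\lambda_*$, so that
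$\lambda\lesssim1$. Also $|\nu_s|=2\nu|\alpha-b|\lesssim\eta^3$.

\emph{Step 4. Length of the rescaled interval.} In case (c), the bound
$\int_0^{\tau_1}\lambda^{-2}d\tau\lesssim\eta^{-1}$ follows from
$\lambda\gtrsim1$. In case (b), $V=\lambda^2\|yw\|^2\approx\lambda^2$ is uniformly
convex by \eqref{virial}. If $\tau_*$ minimizes $V$ on $[0,\tau_1]$, then
\begin{equation}\label{convex}
\lambda(\tau)^2\gtrsim\eta^2+(\tau-\tau_*)^2,
\end{equation}
and the same bound follows.

\emph{Step 5. Energy estimate.} By \eqref{coer}, \eqref{small}, \eqref{expand} and
$|\cP_\nu(w)-\cP_\nu(Q)|\lesssim\eta^2\|q\|_{H^1}$, for a large fixed $A$,
\[
\mathcal F:=\cE_\nu(w)-\cP_\nu(Q)+\tfrac12\mu+\eta^2\|yq\|^2+A\eta^4
\approx\|q\|_\eta^2+\eta^4 .
\]
In \eqref{eqw}, the Hamiltonian part and the terms in $\zeta_1,\zeta_2$ preserve
$\cE_\nu$. Scaling gives
$d\cE_\nu(w)\Lambda w=2\cE_\nu(w)+2\nu\partial_\nu\cP_\nu(w)=O(\eta^2)$, and
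$d\cE_\nu(w)(i|y|^2w)=2I(w)$. Therefore
\begin{align*}
\frac d{ds}\big(\cE_\nu(w)-\cP_\nu(Q)\big)
&=\nu_s\big(\partial_\nu\cP_\nu(w)-\partial_\nu\cP_\nu(Q)\big)
+O(\eta^2)\alpha+\tfrac12\beta I(q),\\
\frac d{ds}\|yq\|^2=\frac d{ds}\|yw\|^2&=4I(q)-2\alpha\|yw\|^2 .
\end{align*}
Since $\partial_\nu\cP_\nu(w)=\nu^{-3}\int\Psi^\sharp(\nu^{1/2}w)$, the factor of
$\nu_s$ is $O(\|q\|_{H^1})$. With Step 3, we find
\[
|\mathcal F_s|\lesssim\eta^3\|q\|_{H^1}+\eta^2|\alpha|+\eta^2|I(q)|\lesssim\eta\,\mathcal F .
\]
The $s$-interval has length $O(\eta^{-1})$ and $\mathcal F(0)\lesssim\eta^4$.
Gronwall's lemma gives $\|q\|_\eta\lesssim\eta^2$, and the remaining bounds in
\eqref{est1} follow from Step 3.
\end{proof}

\subsection{The linearized flow}

\begin{proposition}\label{linprop}
In cases {\rm(b)} and {\rm(c)}, for small $\eps$, every solution of
\begin{equation}\label{lin}
i\dta z+\Delta z+dG_\delta(v)z=0
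\end{equation}
satisfies $\|z(\tau)\|\lesssim\eta^{-3}\|z(\tau')\|$ for all
$\tau,\tau'\in[0,T_\eps]$. Moreover, on this interval,
$\|q\|_{L^\infty}\lesssim\eta$ and $\|v\|_{\Sigma^6}\lesssim\eta^{-C}$.
\end{proposition}

\begin{proof}
In Steps 1 to 3 we work on an interval $[0,\tau_1]$ on which
$\|w\|_{H^2}\le\eta^{-4}$, with constants independent of $\tau_1$. Interpolation
with \eqref{est1} gives $\|q\|_{H^{7/6}}\lesssim\eta$ there. Hence
$\|q\|_{L^\infty}+\|\nabla q\|_{L^{12/5}}\lesssim\eta$. The matrix
$\cW=dG_\nu(w)-dG_0(Q)$ satisfies $|\cW|\lesssim|q|+\nu$ and
$|\nabla\cW|\lesssim|\nabla q|+(|q|+\nu)|\nabla Q|$. Therefore
\begin{equation}\label{boundW}
\|\cW\|_{L^\infty}\lesssim\eta,\qquad
\|\cW h\|\lesssim\eta^2\|h\|_{H^1},\qquad
\|\cW h\|_{H^1}\lesssim\eta\|h\|_{H^1}.
\end{equation}

\emph{Step 1. Removing the gauge modes.} By density, we may assume that $z$ has
data in $\Sigma^4$, a regularity that \eqref{lin} propagates. Writing $z=\cT h$,
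we have
\[
h_s=-iLh+i\cW h+\cM h .
\]
By the invariances of the model, $iw$ and $Rw$ are solutions of this equation.
The scalar product $(iz,z')$ of two solutions of \eqref{lin} is constant, so
$\mathfrak m=(h,w)$ is constant. Decompose
\[
h=\thh+a_1iw+a_2Rw,\qquad(\thh,iQ)=(\thh,RQ)=0 .
\]
Then $|a_1|+|a_2|\lesssim\|h\|$, $(\thh,w)=\mathfrak m$, and
\begin{equation}\label{eqht}
\thh_s=-iL\thh+i\cW\thh+\cM\thh-a_{1,s}\,iw-a_{2,s}\,Rw .
\end{equation}
Differentiating the orthogonality conditions gives
$|a_{1,s}|+|a_{2,s}|\lesssim\|\thh\|_{H^1}$. If $\varphi$ is a Schwartz function
orthogonal to $iQ$ and $RQ$, then \eqref{est1} and \eqref{boundW} give
\[
\frac d{ds}(\thh,\varphi)=(\thh,L(i\varphi))+O(\eta^2\|\thh\|_{H^1}).
\]
We apply this to the components of the two vectors
\[
\mathfrak p=\big((\thh,|y|^2Q),(\thh,y_jQ)_{j=1,2}\big),\qquad
\mathfrak p'=\big((\thh,i\Lambda Q),(\thh,i\partial_jQ)_{j=1,2}\big).
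\]
By \eqref{alg} and $(\thh,Q)=\mathfrak m+O(\eta^2\|\thh\|)$,
\begin{equation}\label{chain}
|\mathfrak p_s|\lesssim|\mathfrak p'|+\eta^2\|\thh\|_{H^1},\qquad
|\mathfrak p'_s|\lesssim|\mathfrak m|+\eta^2\|\thh\|_{H^1}.
\end{equation}

\emph{Step 2. A weighted energy.} By \eqref{coer}, for a large fixed $A$,
\begin{align*}
\cN&:=(L\thh,\thh)+\eta^2\|y\thh\|^2
+A\big(|\mathfrak p|^2+\eta^{-2}|\mathfrak p'|^2+\eta^{-4}\mathfrak m^2\big)\\
&\approx\|\thh\|_\eta^2+\eta^{-2}|\mathfrak p'|^2+\eta^{-4}\mathfrak m^2 .
\end{align*}
We claim that $|\cN_s|\lesssim\eta\,\cN$. For the terms multiplied by $A$, this
follows from \eqref{chain}. For $(L\thh,\thh)$, we use \eqref{eqht} and
$(L\thh,iL\thh)=0$. The other contributions are
\begin{gather*}
|(L\thh,i\cW\thh)|\lesssim\eta\|\thh\|_{H^1}^2,\qquad
|(L\thh,\cM\thh)|\lesssim\eta^2\big(\|\thh\|_{H^1}^2+|I(\thh)|\big)\lesssim\eta\|\thh\|_\eta^2,\\
|(L\thh,iw)|+|(L\thh,Rw)|=|(L\thh,iq)|+|(L\thh,Rq)|\lesssim\eta^2\|\thh\|_{H^1}.
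\end{gather*}
In the second estimate we used the exponential decay of $Q$ and the identities
$((1-\Delta)h,\Lambda h)=\|\nabla h\|^2$ and $((1-\Delta)h,i|y|^2h)=2I(h)$.
Finally, \eqref{eqht}, \eqref{boundW} and $\|yw\|\lesssim1$ give
\[
\Big|\frac d{ds}\|y\thh\|^2\Big|\lesssim\|y\thh\|\|\thh\|_{H^1}+\|\thh\|^2+\eta\|y\thh\|^2
\lesssim\eta^{-1}\|\thh\|_\eta^2 .
\]
This proves the claim.

The $s$-interval has length $O(\eta^{-1})$, so for any two times $s,s'$,
\[
\cN(s)^{1/2}\lesssim\cN(s')^{1/2}\lesssim\eta^{-2}\|h(s')\|_{\Sigma^1}.
\]
We lose one more factor $\eta^{-1}$ in recovering $\|y\thh\|$ and in integrating
$a_{1,s}$ and $a_{2,s}$. Thus
\begin{equation}\label{sigma1}
\|h(s)\|_{\Sigma^1}\lesssim\eta^{-3}\|h(s')\|_{\Sigma^1}.
\end{equation}

\emph{Step 3. Closing the $H^2$ bound.} Let $\Gamma_j=ix_j-2\tau\partial_j$. By
translation and Galilean invariance, $\partial_jv$ and $\Gamma_jv$ solve
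\eqref{lin}. By \eqref{sigma1}, their images under $\cT^{-1}$ are $O(\eta^{-3})$
in $\Sigma^1$. Now
\[
\partial_jw=\Big(\lambda+\frac{b\tau}\lambda\Big)\cT^{-1}\partial_jv
+\frac b{2\lambda}\cT^{-1}\Gamma_jv,
\]
and the coefficients are bounded, by \eqref{est2}. Hence
$\|w\|_{H^2}\lesssim\eta^{-3}$. Since $\|w(0)\|_{H^2}\lesssim1$, continuity shows
that we may take $\tau_1=T_\eps$ when $\eps$ is small.

\emph{Step 4. The $L^2$ bound.} The estimate \eqref{sigma1} holds in both time
directions, and $(ih,h')$ is constant for any two solutions. By duality,
\eqref{sigma1} also holds in the dual space $\Sigma^{-1}$. The spaces
$\Sigma^{\pm1}$ belong to the Hilbert scale of $-\Delta+|y|^2$, so interpolation
gives the same bound in $L^2$. Since $\cT$ is unitary, this is the stated estimate
for $z$.

\emph{Step 5. Higher norms.} Let $\Gamma^{\mathbf i}$ denote a product of
$|\mathbf i|$ operators taken among the $\partial_j$ and $\Gamma_j$, and set
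$X_l=\sup_{[0,T_\eps]}\sum_{|\mathbf i|\le l}\|\Gamma^{\mathbf i}v\|$. The operator
$\cT$ has norm $O(\eta^{-1})$ on $\Sigma^1$, and $\tau\lesssim\eta^{-1}$. Step 3
therefore gives $X_2\lesssim\eta^{-C}$.

For $\tau\neq0$, $\Gamma_j=-2\tau e^{i|x|^2/4\tau}\partial_je^{-i|x|^2/4\tau}$. By
gauge invariance, $\Gamma_j$ thus obeys the usual chain rule on $G_\delta(v)$. For
$|\mathbf i|=l\in\{3,\dots,6\}$, the function $\Gamma^{\mathbf i}v$ solves
\eqref{lin} with a source that is a sum of terms
\[
d^mG_\delta(v)(\Gamma^{\mathbf i_1}v,\dots,\Gamma^{\mathbf i_m}v),\qquad
m\ge2,\quad|\mathbf i_j|\ge1,\quad\textstyle\sum|\mathbf i_j|=l .
\]
Here $|d^mG_\delta(v)|\lesssim\eta^{-C}$, since $\|v\|_{L^\infty}\lesssim\eta^{-1}$.
If all $|\mathbf i_j|\le l-2$, each factor is bounded by $X_{l-1}$ in
$H^1\subset L^{2m}$. Otherwise $m=2$ and the orders are $l-1$ and $1$. In that
case the Gagliardo--Nirenberg inequality in $L^4$ bounds the $L^2$ norm of the
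product by $X_{l-1}^{1/2}X_l^{1/2}X_2$. Step 4 and Duhamel's formula give
\[
X_l\lesssim\eta^{-C}(1+X_{l-1})^6(1+X_l^{1/2}).
\]
By induction $X_6\lesssim\eta^{-C}$, and so $\|v\|_{\Sigma^6}\lesssim\eta^{-C}$.
\end{proof}

\subsection{The approximation of the Maxwell equations beyond focusing}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (b) and (c), the change of unknown \eqref{uv} turns \eqref{linenv} into
\eqref{lin}. By Proposition \ref{linprop}, and since $\eta\ge\eps^{r/2}$,
condition \eqref{hypK} holds on $[0,T_\eps]$ with $K=\eps^{-C_2r}$ for small
$\eps$, where $C_2$ is absolute. Moreover
$\delta\|v\|_{L^\infty}^2\lesssim\nu\lesssim\eta^2$.

In case (a), suppose first that the solution of \eqref{NLS} with the datum
$\varphi$ exists for all $\tau\ge0$. It then belongs to $C([0,T];\Sigma^6)$. As
$G_\delta-G_0=O(\delta)$ on bounded subsets of $\Sigma^6$, Gronwall's lemma shows
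that $v$ is bounded in this space uniformly for small $\delta$. The linearized
propagator is then bounded as well, and \eqref{hypK} holds. If instead the
solution of \eqref{NLS} blows up, then by \cite{We83,Me93}, $\varphi$ is of the
form \eqref{defS} up to a phase, a translation and a boost. These are symmetries
of \eqref{model}, and we are back in case (b) with $q^0=0$.

In all cases Theorem \ref{transfer} applies, and it gives the result with
$C_*=C_1C_2$ for the modified $f$. Finally, $\delta\|v\|_{L^\infty}^2$ and
$\eps^r\|\bU\|_{L^\infty}^2$ tend to $0$ uniformly in time. For small $\eps$,
the functions $v$ and $\bU$ therefore solve the equations with the original $f$,
and they are the unique solutions in the stated classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dynamics}]
By Proposition \ref{linprop}, $\mathsf w=\lambda(1+O(\eta))$. It suffices to
describe $\lambda$.

(i) We may assume that $T>T_*$. Let $c=\lambda_0/T_*$. By \eqref{energy} and
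\eqref{est1}, $b^2=c^2\lambda^2+O(\eta^2)$. Hence
$\big||\lambda_\tau|-c\big|\lesssim\eta^2/\lambda^2$, and the integral of the
right-hand side over $[0,T]$ is $O(\eta)$. Fix $A$ so large that
$\lambda_\tau\ne0$ wherever $\lambda\ge A\eta$. Since $\lambda_\tau(0)<0$, we have
$\lambda=c(T_*-\tau)+O(\eta)$ until $\lambda$ reaches $A\eta$, which happens at a
time $T_*+O(\eta)$. By \eqref{convex}, the set $\{\lambda\le A\eta\}$ has diameter
$O(\eta)$. After its last point, $\lambda_\tau>0$. Integrating again, we obtain
$\lambda=c|T_*-\tau|+O(\eta)$ on $[0,T]$.

At the minimum of $\lambda$ one has $\lambda\approx\eta$ and
$b=\alpha=O(\eta^4)$. If $q^0=0$, then $\mu=0$, and
\eqref{expand}--\eqref{energy} give
$\lambda^2\mathsf e=\kappa\delta/\lambda^2+O(\eta^4)$. This yields the stated
minimal width.

(ii) Here $\delta=\eta^2$, $\mu=2\mathfrak a\eta^2+O(\eta^4)$ and
$\cE_0(v^0)=-\mathfrak a\eta^2+O(\eta^4)$. Also $V(0)=\|yQ\|^2+O(\eta^2)$ and
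$V'(0)=4I(v^0)=O(\eta^2)$. For the cubic equation $V''=16\,\cE_0(v^0)$, and the
positivity of $V$ gives the bound on $T_{\rm foc}$. For \eqref{model},
$\mathsf e=(\kappa-\mathfrak a)\eta^2+O(\eta^4)$. By \eqref{virial} and
Proposition \ref{decomp},
\[
V''=16\eta^2\big(\kappa-\mathfrak a+\kappa\lambda^{-4}\big)+O(\eta^4),\qquad
V=\lambda^2\|yQ\|^2+O(\eta^2),\qquad\lambda\approx1 .
\]
Thus $\sigma\mapsto V(\sigma/\eta)/\|yQ\|^2$ solves \eqref{ODE} on $[0,T]$ up to
$O(\eta)$ errors in the equation and in the data. The first integral
\[
\|yQ\|^2(\rho')^2=32(\rho-1)(\kappa-\mathfrak a+\kappa/\rho)
\]
shows that $\rho$ is periodic with the stated range. Gronwall's lemma then gives
$\lambda^2=\rho(\eta\tau)+O(\eta)$.
\end{proof}

\subsection{Open problems}
We have not tried to optimize $C_*$. The proof gives a large value, and the
admissible range of $r$ is correspondingly small.

\begin{openproblem}
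Find the largest range of $r$ in which \eqref{model} remains valid across the
focus, and remove the condition \eqref{fast}.
\end{openproblem}

Theorem \ref{transfer} holds for $d\le3$ and for any envelope. It reduces the next
question to bounds on the NLS model alone.

\begin{openproblem}
Justify \eqref{model} beyond $T_{\rm foc}$ for an open set of blow-up data that
does not depend on $\eps$, or justify its analogue in dimension three.
\end{openproblem}

\appendix
\section{Computations for the Maxwell equations}\label{app}

\subsection{The characteristic variety}
By \cite[Appendix B]{DLS}, for $\xi\ne0$ the eigenvalues of $M(\xi)$ are $0$,
$\pm(\omega_0^2+\gamma)^{1/2}$ and the four roots, each of multiplicity two, of
\[
\omega^4-(\omega_0^2+\gamma+|\xi|^2)\omega^2+\omega_0^2|\xi|^2=0 .
\]
These roots are $\pm\omega_+(|\xi|)$ and $\pm\omega_-(|\xi|)$, because
$\omega_+\omega_-=\omega_0|\xi|$ and
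$\omega_+^2+\omega_-^2=\omega_0^2+\gamma+|\xi|^2$. We take
$\omega_1(\xi)=\omega_+(|\xi|)$ and $\omega_2=-\omega_1$.

Let $\psi(\sigma)=(\sigma^2+\gamma)^{1/2}$, so that
$2\omega_\pm(\sigma)=\psi(\sigma+\omega_0)\pm\psi(\sigma-\omega_0)$. Then
$\omega_+''>0$, the derivative $\omega_+'$ increases from $0$ to $1$ on
$[0,\infty)$, and $\omega_+(\sigma)>\sigma$. It follows that
$0<\omega_-<\omega_0<(\omega_0^2+\gamma)^{1/2}<\omega_+$ for $\xi\neq0$, so the
seven eigenvalues are distinct and smooth.

The Hessian $H_\bk$ has the positive eigenvalues $\omega_+'(k)/k$ and
$\omega_+''(k)$. The map $\nabla\omega_1$ is injective, tends to $0$ at the origin,
and has modulus tending to $1>|\cg|$ at infinity. This gives the first inequality
in Assumption \ref{A2}(i). Since $\psi''$ is even, positive and decreasing on
$[0,\infty)$,
\[
0<\omega_-'(\sigma)=\frac12\int_{\sigma-\omega_0}^{\sigma+\omega_0}\psi''
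\le\psi'(\omega_0)=\frac{\omega_0}{\sqrt{\omega_0^2+\gamma}} .
\]
The second inequality therefore follows from \eqref{fast}. If $k\ge2\omega_0$, then
$\psi'(k+\omega_0)>\psi'(k-\omega_0)\ge\psi'(\omega_0)$, and \eqref{fast} holds.
Finally, $\omega_+'<1$ gives
\[
\ell\omega-\omega_j(\ell\bk)\ge\ell\omega-\omega_+(\ell k)\ge(\ell-1)(\omega-k)>0
\qquad(\ell\ge3),
\]
which is Assumption \ref{A2}(ii).

\subsection{The envelope equation}
Identify the plane $\bk^\perp\subset\C^3$ with $\C^2$ by means of a real
orthonormal basis. The range of $\pi$ consists of the vectors
\[
\iota\mathtt p=\Big(\frac{\bk\wedge\mathtt e}\omega,\ \mathtt e,\
-\frac{i\omega}{\omega_0}\mathtt p,\ \mathtt p\Big),\qquad
\mathtt e=-\frac{\omega^2-\omega_0^2}{\omega_0\sqrt\gamma}\,\mathtt p,\qquad
\mathtt p\in\bk^\perp .
\]
One has $|\iota\mathtt p|=n_0|\mathtt p|$ for a constant $n_0>0$, so that
$\pi=n_0^{-2}\iota\iota^*$. Moreover
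$\iota^*(0,0,\mathtt f,0)=i(\omega/\omega_0)\mathtt f$ for
$\mathtt f\in\bk^\perp$. With $u=\iota\mathtt p$ and
$\mathtt P=\mathtt pe^{i\theta}+\cc$, the equation \eqref{env} becomes
\[
i\dta\mathtt p+\tfrac12\nabla\cdot H_\bk\nabla\mathtt p
+\frac{\omega\gamma}{n_0^2\omega_0^4}
\big\langle e^{-i\theta}\big(1+f(\delta|\mathtt P|^2)\big)|\mathtt P|^2\mathtt P\big\rangle_\theta=0 .
\]
The change of unknown \eqref{uv}, with $a^2=n_0^2\omega_0^4/(3\omega\gamma)$, gives
\eqref{model}.

\end{document}
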